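\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[The sharp magnetic Hardy inequality on the lattice]
{The sharp Aharonov--Bohm Hardy inequality on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{39A12, 26D15, 47B39, 81Q10}
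\keywords{Discrete Hardy inequality, magnetic Laplacian, Aharonov--Bohm flux, sharp constant, anyons, Airy function}

\begin{abstract}
We find the best constant in the Laptev--Weidl inequality on the square
lattice. Let a magnetic flux $2\pi\beta$ pass through the origin, which is
either the center of a plaquette or a vertex where $u$ vanishes. We show that
\[
\sum_{\{x,y\}}|u(x)-e^{i\beta\vartheta_{xy}}u(y)|^2
\geq \dist(\beta,\Z)^2\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2},
\]
and that the constant is optimal for every $\beta$. The inequality extends to
unitary connections of any rank and to a pair of lattice anyons. In three
dimensions the continuum constant $(\frac12+\alpha)^2$ of a flux line is lost:
for small flux $2\pi\alpha$, the lattice constant is
$\frac14+\omega\alpha^{4/3}+o(\alpha^{4/3})$, where $-\omega$ is the first zero
of the Airy function. The proofs combine a rescaling of phases by shortest
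paths with completions of squares for explicit fields.
\end{abstract}

\maketitle

\section{Introduction}

The free Laplacian on $\R^2$ satisfies no Hardy inequality. Laptev and Weidl
\cite{LW} showed that an Aharonov--Bohm field restores one. With
$A_\beta(x)=\beta(-x_2,x_1)/|x|^2$,
\begin{equation}\label{eq:LW}
\int_{\R^2}|(\nabla+iA_\beta)f|^2\dd x
\geq\dist(\beta,\Z)^2\int_{\R^2}\frac{|f|^2}{|x|^2}\dd x
\end{equation}
for $f\in C_c^\infty(\R^2\setminus\{0\})$, and the constant is sharp. For the
corresponding flux line in $\R^3$, with $0\leq\alpha\leq\frac12$ in place of
$\beta$, the lowest angular eigenvalue is $\alpha(\alpha+1)$; see
\cite{BDELL}. The sharp constant for the weight $|x|^{-2}$ is then
$(\frac12+\alpha)^2$. Both values come from separation of variables, which is
not available on a lattice.

Let $\Gamma$ be one of the lattices
\[
(\Z+\tfrac12)^2,\qquad \Z^2,
\]
regarded as subsets of $\C$, and put $\Gamma^*=\Gamma\setminus\{0\}$. For
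nearest neighbors $x\sim y$ in $\Gamma^*$, let
$\vartheta_{xy}=\operatorname{Arg}(y/x)$ be the signed angle under which the
edge is seen from the origin. On edges containing the origin we set
$\vartheta_{xy}=0$. Let $\D_0(\Gamma)$ consist of the finitely supported
functions on $\Gamma$, with $u(0)=0$ required if $0\in\Gamma$. Define
\begin{equation}\label{eq:forms}
\E_\beta(u)=\sum_{\{x,y\}}|u(x)-e^{i\beta\vartheta_{xy}}u(y)|^2,
\qquad
\M(u)=\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2},
\end{equation}
where the first sum runs over unordered edges. We write $\E=\E_0$. The problem
is to determine
\begin{equation}\label{eq:lambda2}
\lambda_2(\beta)=\inf_{0\neq u\in\D_0(\Gamma)}\frac{\E_\beta(u)}{\M(u)}.
\end{equation}

Without a magnetic field, lattice Hardy inequalities were developed by
Kapitanski and Laptev \cite{KL} and by Keller, Pinchover and Pogorzelski
\cite{KPP}; optimal weights on $\Z^2\setminus\{0\}$ are constructed in
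\cite{HKP}. Gupta \cite{Gupta} proved that the best constant on $\Z^d$ grows
only linearly in $d$, so the continuum constant need not survive
discretization. By recent work of Alpay \cite{Alpay3,Alpay8} and Lizama
\cite{Lizama34}, it survives exactly for $3\leq d\leq8$. On the positive
lattice $\mathbb N^d$ it survives exactly for $d\leq2$ \cite{LizamaPos}.

These results rest on positive supersolutions or positive edge fields. The
weights obtained in this way are valid for every magnetic field (see Gol\'enia
\cite{Golenia}), so they cannot detect the flux. Bounds that do detect it come
from covering the graph by cycles, as in the work of Colin de Verdi\`ere,
Torki-Hamza and Truc \cite{CTT}; a related method on surfaces is due to
Colbois and Savo \cite{CS}. For instance, put $\alpha=\dist(\beta,\Z)$. The
square $\{|x|_\infty=n\}\subset\Z^2$ is a cycle with lowest magnetic
eigenvalue $4\sin^2(\pi\alpha/8n)$, and summing over $n$ gives
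\begin{equation}\label{eq:squares}
\E_\beta(u)\geq4\sin^2\Bigl(\frac{\pi\alpha}{8}\Bigr)
\sum_{x\neq0}\frac{|u(x)|^2}{|x|_\infty^2}.
\end{equation}
We recall a bound of this form from work of Guzu, Kapitanski and Laptev; we
have not been able to consult that text, and nothing below depends on it. The
coefficient in \eqref{eq:squares} is at most
$\pi^2\alpha^2/16\approx0.62\,\alpha^2$. To our knowledge, the sharp lattice
constant has not been determined for any nonintegral flux, and its behavior in
dimension three has not been studied.

\section{Main results}

We prove that $\lambda_2(\beta)=\dist(\beta,\Z)^2$ on both lattices. The lower
bound uses very little about the field, so we state it for general connections.

A \emph{unitary connection} assigns to each ordered pair $x\sim y$ a unitary
matrix $U_{xy}$ on $\C^N$, with $U_{yx}=U_{xy}^{-1}$. For $\C^N$-valued
$u\in\D_0(\Gamma)$, put
\[
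\E_U(u)=\sum_{\{x,y\}}|u(x)-U_{xy}u(y)|^2,
\qquad
u^\sharp(x)=\Bigl(\frac{|u(x)|^2+|u(-x)|^2}{2}\Bigr)^{1/2}.
\]
A \emph{half-cycle} is a path $(x_0,\dots,x_m)$ in $\Gamma^*$ with $x_m=-x_0$
and $x_i\neq\pm x_j$ for $0\leq i<j<m$. Followed by its negative, it forms a
simple cycle, which we call \emph{symmetric}. Such a cycle winds once around
the origin (Lemma~\ref{lem:winding}). Its holonomy is the ordered product of
the matrices $U_{xy}$ along it. We say that $U$ has \emph{gap}
$\alpha\in[0,\frac12]$ if no holonomy of a symmetric cycle has an eigenvalue
$e^{2\pi i\tau}$ with $|\tau|<\alpha$. In particular,
$U_{xy}=e^{i\beta\vartheta_{xy}}$ has gap $\dist(\beta,\Z)$.

\begin{theorem}[Magnetic Hardy inequality with remainder]\label{thm:main}
Let $u\in\D_0(\Gamma)$, and assume one of the following.
\begin{enumerate}
\item[(i)] $U$ is a unitary connection with gap $\nu\in[0,\frac12]$.
\item[(ii)] $N=1$, $U_{xy}=e^{i\nu\vartheta_{xy}}$ with $\nu\in[0,1]$, and
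$u(-x)=u(x)$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\E_U(u)\geq\nu^2\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2-\frac1{80}}
+(1-\nu^2)\,\E(u^\sharp).
\end{equation}
\end{theorem}

\begin{corollary}[Sharp Laptev--Weidl inequality]\label{cor:sharp}
On both lattices and for every $\beta\in\R$,
\[
\lambda_2(\beta)=\dist(\beta,\Z)^2.
\]
The infimum in \eqref{eq:lambda2} is not attained.
\end{corollary}

Case (ii) describes the relative motion of two anyons. Let
$\Psi:\Z^2\times\Z^2\to\C$ be finitely supported, with $\Psi(x,y)=\Psi(y,x)$
and $\Psi(x,x)=0$. Set
\[
\E^{\mathrm{an}}_\nu(\Psi)=\sum_{\{(x,y),(x',y')\}}
\bigl|\Psi(x,y)-e^{i\nu\vartheta_{x-y,\,x'-y'}}\Psi(x',y')\bigr|^2,
\]
where the sum runs over the edges of $\Z^4$. The next statement is the lattice
form of the two-particle case of the inequality of Lundholm and Solovej
\cite{LS}.

\begin{corollary}[Two anyons]\label{cor:anyons}
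For $0\leq\nu\leq1$ and every such $\Psi$,
\[
\E^{\mathrm{an}}_\nu(\Psi)\geq2\nu^2\sum_{x\neq y}\frac{|\Psi(x,y)|^2}{|x-y|^2}.
\]
The constant $2\nu^2$ is optimal.
\end{corollary}

Dimension three behaves differently. Let $\Lambda=(\Z+\frac12)^3$, and write
$x=(x',x_3)$ and $\rho_x=|x'|$. Define $\E_\alpha$, $\E$ and $\M$ on $\Lambda$
by \eqref{eq:forms}, with $\vartheta_{xy}=\vartheta_{x'y'}$ on horizontal
edges and $\vartheta_{xy}=0$ on vertical edges. Let $\lambda_3(\alpha)$ be the
infimum of $\E_\alpha(u)/\M(u)$ over nonzero finitely supported $u$. Let
$-\omega=-2.338\ldots$ be the largest zero of the Airy function $\Ai$.

\begin{theorem}[Flux line in dimension three]\label{thm:three}
As $\alpha\downarrow0$,
\[
\lambda_3(\alpha)=\frac14+\omega\,\alpha^{4/3}+o(\alpha^{4/3}).
\]
In particular, $\lambda_3(\alpha)<(\frac12+\alpha)^2$ for all sufficiently
small $\alpha>0$.
\end{theorem}

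Thus an arbitrarily weak flux line destroys the agreement between the lattice
and continuum constants that holds at zero flux.

The theorems follow from four propositions. The first is the main step. It
removes the magnetic field, replacing $u$ by an odd function.

\begin{proposition}[Comparison with odd functions]\label{prop:comparison}
Under either hypothesis of Theorem~\ref{thm:main}, there is a function
$v:\Gamma\to\C$ with $v(-x)=-v(x)$ and $|v|=u^\sharp$ such that
\[
\E_U(u)\geq\nu^2\,\E(v)+(1-\nu^2)\,\E(u^\sharp).
\]
\end{proposition}

\begin{proposition}[Hardy inequality for odd functions]\label{prop:odd}
If $v:\Gamma\to\C$ is finitely supported and $v(-x)=-v(x)$, then
\[
\E(v)\geq\sum_{x\neq0}\frac{|v(x)|^2}{|x|^2-\frac1{80}}.
\]
\end{proposition}

Applied in each horizontal layer, Theorem~\ref{thm:main} reduces the lower
bound in Theorem~\ref{thm:three} to the following scalar inequality.

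\begin{proposition}[A weak axial potential]\label{prop:axial}
Let $\mu<\omega$. For all sufficiently small $\eps>0$ and every finitely
supported $h:\Lambda\to\R$,
\[
\E(h)+\eps^3\sum_{x\in\Lambda}\frac{h(x)^2}{\rho_x^2}
\geq\Bigl(\frac14+\mu\eps^2\Bigr)\M(h).
\]
\end{proposition}

All the matching upper bounds come from radial functions.

\begin{proposition}[Trial functions]\label{prop:trial}
Let $g\in C_c^\infty((0,\infty);\R)$ be nonzero, and let $\eps\downarrow0$.
\begin{enumerate}
\item[(i)] On $\Gamma$, the functions $u_\eps(x)=g(\eps\log|x|)$ satisfy
$\E_\beta(u_\eps)/\M(u_\eps)\leq\beta^2+o(1)$ for each $\beta\in\R$.
\item[(ii)] On $\Lambda$, the functions $u_\eps(x)=|x|^{-1/2}g(\eps\log|x|)$
satisfy, with $\alpha^2=\eps^3$,
\[
\frac{\E_\alpha(u_\eps)}{\M(u_\eps)}\leq\frac14+\eps^2\,
\frac{\int_0^\infty(g'^2+sg^2)\dd s}{\int_0^\infty g^2\dd s}+O(\eps^3).
\]
\end{enumerate}
\end{proposition}

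Sections~\ref{sec:comparison}--\ref{sec:trial} contain the proofs of the
propositions, and Section~\ref{sec:final} assembles them.
Appendix~\ref{app} explains how the fields in the proofs were chosen.

\begin{remark}[Other magnetic fields]
Take a scalar connection on $(\Z+\frac12)^2$ with flux $2\pi b_z$ through the
plaquette centered at $z\in\Z^2$. A symmetric cycle encloses a symmetric set
of plaquettes that contains the central one. Hence \eqref{eq:main} holds with
\[
\nu=\dist(b_0,\Z)-\frac12\sum_{z\neq0}|b_z+b_{-z}|
\]
whenever this number is nonnegative. For example, an arbitrary odd field can
be added to the Aharonov--Bohm flux without affecting the inequality.
\end{remark}

\section{Proof of Proposition~\ref{prop:comparison}}\label{sec:comparison}

For a walk $\gamma$ in $\Gamma^*$, let $\vartheta(\gamma)$ be the sum of the
angles $\vartheta_{xy}$ along it. Note that $\vartheta_{yx}=-\vartheta_{xy}$
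and $\vartheta_{-x,-y}=\vartheta_{xy}$. Planarity enters only through the
following lemma.

\begin{lemma}\label{lem:winding}
Let $\gamma=(x_0,\dots,x_m)$ be a walk in $\Gamma^*$ with $x_i\neq\pm x_j$ for
$0\leq i<j<m$. If $x_m=-x_0$, then $\vartheta(\gamma)=\pm\pi$. If $x_m=x_0$,
then $\vartheta(\gamma)=0$.
\end{lemma}

\begin{proof}
Suppose that $x_m=-x_0$. Then $\vartheta(\gamma)/\pi$ is an odd integer. It is
also the winding number about $0$ of the Jordan curve $\gamma\cup(-\gamma)$,
so it equals $\pm1$.

Suppose that $x_m=x_0$. The case $m\leq2$ is trivial. Otherwise $\gamma$ and
$-\gamma$ are disjoint Jordan curves. If $\vartheta(\gamma)\neq0$, both
surround the origin, so one lies in the interior of the other. This is
impossible, because the maximum of $|x|$ is the same on the two curves.
\end{proof}

The next lemma constructs the phase of $v$. It uses the classical fact that a
graph without cycles of negative cost carries a potential, given by shortest
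paths \cite[Chapter~8]{Schrijver}.

\begin{lemma}\label{lem:phase}
Let $\nu>0$, and give the edges of $\Gamma^*$ lengths
$\ell_{xy}=\ell_{yx}=\ell_{-x,-y}\geq0$. Suppose that every half-cycle has
length at least $\pi\nu$. Then there is an odd function $\zeta:\Gamma^*\to\C$
with $|\zeta|=1$ and
\[
\nu\,\bigl|\operatorname{Arg}\bigl(\zeta(y)/\zeta(x)\bigr)\bigr|\leq\ell_{xy}
\qquad\text{for all }x\sim y\text{ in }\Gamma^*.
\]
\end{lemma}

\begin{proof}
Define the cost of a walk by $c(\gamma)=\ell(\gamma)/\nu-\vartheta(\gamma)$,
where $\ell(\gamma)$ is its length. Then $c(-\gamma)=c(\gamma)$. We claim that
\begin{equation}\label{eq:cost}
c(\gamma)\geq0\qquad\text{if }\gamma=(x_0,\dots,x_m)\text{ and }x_m=\pm x_0.
\end{equation}
We argue by induction on $m$. Suppose that $x_j=\varsigma x_i$ for some sign
$\varsigma$ and some $i<j$ with $j-i<m$. Then $c(\gamma)$ is the sum of the
costs of the two shorter walks
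\[
(x_i,\dots,x_j),\qquad
(x_0,\dots,x_i,\varsigma x_{j+1},\dots,\varsigma x_m).
\]
Each ends at plus or minus its starting point, so the induction hypothesis
applies. If there is no such pair $i<j$, Lemma~\ref{lem:winding} applies. Then
either $\vartheta(\gamma)=0$, or $\gamma$ is a half-cycle with
$\vartheta(\gamma)=\pm\pi$ and $\ell(\gamma)\geq\pi\nu$. This proves
\eqref{eq:cost}.

Fix $x_*\in\Gamma^*$. Let $G(x)$ be the infimum of the costs of all walks from
$x_*$ or $-x_*$ to $x$. Since $\Gamma^*$ is connected, $G(x)<\infty$.
Appending a fixed walk $\gamma'$ from $x$ to $x_*$ and using \eqref{eq:cost},
we get $G(x)\geq-c(\gamma')$. So $G$ is finite, and it is even by symmetry.

Appending one edge gives $G(y)\leq G(x)+\ell_{xy}/\nu-\vartheta_{xy}$.
Together with the same inequality for the reversed edge, this yields
\[
|G(y)-G(x)+\vartheta_{xy}|\leq\ell_{xy}/\nu.
\]
The function $\zeta(x)=e^{iG(x)}x/|x|$ therefore has the required properties.
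\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Put $h=u^\sharp$ and
\[
w(x)=2^{-1/2}\bigl(u(x),u(-x)\bigr)\in\C^{2N},\qquad
\widetilde U_{xy}=U_{xy}\oplus U_{-x,-y}.
\]
Then $|w|=h$ and
\begin{equation}\label{eq:double}
|w(x)-\widetilde U_{xy}w(y)|^2
=\tfrac12|u(x)-U_{xy}u(y)|^2+\tfrac12|u(-x)-U_{-x,-y}u(-y)|^2.
\end{equation}
For nonzero vectors let
\[
\angle(\xi,\eta)=\arccos\frac{\operatorname{Re}\langle\xi,\eta\rangle}{|\xi||\eta|}.
\]
This is the geodesic distance between their directions on the unit sphere. Set
$\ell_{xy}=\angle(w(x),\widetilde U_{xy}w(y))$ if $h(x)h(y)>0$, and
$\ell_{xy}=\pi$ otherwise. By the law of cosines, the left-hand side of
\eqref{eq:double} equals
\[
(h(x)-h(y))^2+4h(x)h(y)\sin^2(\ell_{xy}/2).
\]
It follows that $\ell_{xy}=\ell_{yx}=\ell_{-x,-y}$ and
\begin{equation}\label{eq:polar}
\E_U(u)=\E(h)+4\sum_{\{x,y\}}h(x)h(y)\sin^2(\ell_{xy}/2).
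\end{equation}
If $\nu=0$, we are done with $v(x)=h(x)x/|x|$. Assume that $\nu>0$.

We check that every half-cycle $\gamma=(x_0,\dots,x_m)$ has
$\ell(\gamma)\geq\pi\nu$. This is clear if $h$ vanishes somewhere on $\gamma$,
so suppose that it does not. Along any walk $(y_0,\dots,y_k)$ on which $h>0$,
the triangle inequality and unitarity give
\begin{equation}\label{eq:triangle}
\angle\bigl(w(y_0),\widetilde U_{y_0y_1}\cdots
\widetilde U_{y_{k-1}y_k}w(y_k)\bigr)\leq\sum_{j=1}^k\ell_{y_{j-1}y_j}.
\end{equation}

In case (i), apply \eqref{eq:triangle} to the symmetric cycle
$\gamma\cup(-\gamma)$, which has length $2\ell(\gamma)$. The product of
matrices is $H\oplus H'$, where $H$ and $H'$ are the holonomies of $U$ along
this cycle, based at $x_0$ and at $-x_0$. All their eigenvalues have real part
at most $\cos2\pi\nu$. By the spectral theorem, the left-hand side of
\eqref{eq:triangle} is at least $2\pi\nu$.

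In case (ii), apply \eqref{eq:triangle} to $\gamma$ itself. Here
$w(x_m)=w(x_0)$, and the product is $e^{\pm i\pi\nu}$ times the identity, by
Lemma~\ref{lem:winding}. So the left-hand side equals $\pi\nu$.

Now take $\zeta$ from Lemma~\ref{lem:phase}. Put $v=h\zeta$ on $\Gamma^*$, and
$v(0)=0$ if $0\in\Gamma$. On an edge of $\Gamma^*$, let
$\theta=|\operatorname{Arg}(\zeta(y)/\zeta(x))|\in[0,\pi]$. Since
$\nu\theta\leq\ell_{xy}\leq\pi$, and since the sine is increasing and concave
on $[0,\pi/2]$,
\[
\sin(\ell_{xy}/2)\geq\sin(\nu\theta/2)\geq\nu\sin(\theta/2).
\]
Consequently,
\[
4h(x)h(y)\sin^2(\ell_{xy}/2)
\geq\nu^2\bigl(|v(x)-v(y)|^2-(h(x)-h(y))^2\bigr).
\]
On edges containing the origin both sides vanish. Summing over all edges and
using \eqref{eq:polar} gives $\E_U(u)\geq\E(h)+\nu^2(\E(v)-\E(h))$.
\end{proof}

\section{Proof of Proposition~\ref{prop:odd}}\label{sec:odd}

We pass to Fourier variables, as Gupta does in \cite{Gupta}. The duality
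argument at the end of the section, and the unperturbed field with
$k_1=k_2=1/\sigma$ below, correspond to those used by Lizama \cite{LizamaPos}
on $\mathbb N^d$. On the half-integer lattice that field gives a remainder
that changes sign, and we have to modify it.

An odd function is the sum of a function that is odd in $x_1$ and even in
$x_2$, and a function with the opposite parities. Both sides of the inequality
split accordingly, and they also split into real and imaginary parts. So we
may assume that $v$ belongs to the class $\mathcal H$ of finitely supported
real functions that are odd in $x_1$ and even in $x_2$.

For $w\in\mathcal H$ and $t\in Q=(0,\pi/2)^2$, set
\[
f_w(t)=\sum_{x\in\Gamma}w(x)\sin(2x_1t_1)\cos(2x_2t_2),
\]
and write
\[
p=\sin^2t_1,\qquad q=\sin^2t_2,\qquad\sigma=p+q.
\]
We have $\sum_xw(x)e^{2it\cdot x}=if_w(t)$, so Parseval's identity gives
\begin{equation}\label{eq:parseval}
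\begin{gathered}
\sum_xv(x)w(x)=\frac4{\pi^2}\int_Qf_vf_w,\qquad
\E(v)=\frac{16}{\pi^2}\int_Q\sigma f_v^2,\\
\sum_x|x|^2w(x)^2=\frac1{\pi^2}\int_Q|\nabla f_w|^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:square}
If $w\in\mathcal H$ and $f=f_w$, then
\[
\int_Q|\nabla f|^2\geq\int_Q\Bigl(\frac1\sigma+\frac1{20}\Bigr)f^2.
\]
\end{lemma}

\begin{proof}
Let $P=\sin2t_1$ if $\Gamma=\Z^2$, and $P=\sin t_1\cos t_2$ if
$\Gamma=(\Z+\frac12)^2$. In both cases $f=Pg$ for a trigonometric polynomial
$g$, and the product of $P$ with its normal derivative vanishes on
$\partial Q$. Hence
\[
\int_Q|\nabla f|^2=\int_QP^2|\nabla g|^2-\int_Q\frac{\Delta P}{P}f^2.
\]
Let $X$ be the vector field with components $X_j=k_j(p,q)\sin t_j\cos t_j$,
where $\sigma k_1$ and $\sigma k_2$ are polynomials. We expand
$\int_QP^2|\nabla g+gX|^2\geq0$ and integrate the cross term by parts. There
are no boundary terms, because $X$ is tangent to $\partial Q$ and
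$P^2X=O(|t|)$ at the corner $t=0$. The result is
\[
\int_Q|\nabla f|^2\geq\int_QWf^2,\qquad
W=-\frac{\Delta P}{P}+2X\cdot\frac{\nabla P}{P}+\dv X-|X|^2.
\]
In the variables $p,q$,
\begin{align*}
\dv X-|X|^2={}&(1-2p)k_1+(1-2q)k_2\\
&+p(1-p)(2\partial_pk_1-k_1^2)+q(1-q)(2\partial_qk_2-k_2^2).
\end{align*}
It remains to choose $k_1,k_2$ so that $\sigma^2W-\sigma\geq\sigma^2/20$ for
$0<p,q<1$.

If $\Gamma=\Z^2$, the first two terms of $W$ add up to $4+2(1-2p)k_1$. Taking
$k_1=k_2=1/\sigma$, we get
\[
\sigma^2W-\sigma=4\sigma^2-\sigma(6p+2q)+3p^2+3q^2=p^2+5q^2\geq\tfrac56\sigma^2.
\]

If $\Gamma=(\Z+\frac12)^2$, the first two terms add up to
$2+2(1-p)k_1-2qk_2$. We take
\begin{equation}\label{eq:k}
k_1=\frac{1+p/6}{\sigma},\qquad k_2=\frac{1-2p/3}{\sigma}.
\end{equation}
Then
\begin{align*}
\sigma^2W={}&2\sigma^2+\sigma\bigl(4-\tfrac{23}6p-4q-p^2+\tfrac83pq\bigr)\\
&-p(1-p)\bigl(3+\tfrac23p+\tfrac1{36}p^2\bigr)
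-q(1-q)\bigl(3-\tfrac83p+\tfrac49p^2\bigr),
\end{align*}
and expanding gives
\[
\sigma^2W-\sigma
=q^2-\tfrac76pq+\tfrac12p^2+\tfrac{11}9p^2q-\tfrac{13}{36}p^3
+\tfrac49p^2q^2+\tfrac1{36}p^4.
\]
This can be rearranged as
\begin{align*}
\sigma^2W-\sigma-\frac{\sigma^2}{20}
={}&p\Bigl(q^2+\frac{p^2}6-\frac{\sigma^2}{20}\Bigr)
+\frac{19}{180}(1-p)(3q-2p)^2\\
&+p^2\Bigl(\frac{(1-p)^2}{36}+\frac q{18}+\frac{4q^2}9\Bigr).
\end{align*}
By Cauchy--Schwarz, $\sigma^2\leq7(q^2+p^2/6)$. So all three terms are
nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Put $w(x)=v(x)/(|x|^2-\frac1{80})$. Then $w\in\mathcal H$, and the sum to be
estimated is $S=\sum_xv(x)w(x)$. By \eqref{eq:parseval} and
Lemma~\ref{lem:square},
\[
S=\sum_x\Bigl(|x|^2-\frac1{80}\Bigr)w(x)^2
=\frac1{\pi^2}\int_Q\Bigl(|\nabla f_w|^2-\frac{f_w^2}{20}\Bigr)
\geq\frac1{\pi^2}\int_Q\frac{f_w^2}{\sigma}.
\]
On the other hand, \eqref{eq:parseval} and Cauchy--Schwarz give
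\[
S^2\leq\Bigl(\frac{16}{\pi^2}\int_Q\sigma f_v^2\Bigr)
\Bigl(\frac1{\pi^2}\int_Q\frac{f_w^2}\sigma\Bigr)\leq\E(v)\,S.
\]
Therefore $S\leq\E(v)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:axial}}\label{sec:axial}

We use the reciprocal edge field of Alpay \cite{Alpay3},
\[
a_{xy}=\frac{5|x|^2+3|y|^2+8}{3|x|^2+5|y|^2+8}=a_{yx}^{-1},
\qquad
W_0(x)=\sum_{y\sim x}(1-a_{xy}).
\]
The bound \eqref{eq:W0} below, and the case $F=0$ of \eqref{eq:edge}, are
proved in \cite{Alpay3} on $\Z^3$. We repeat the short computation, since we
need it on $\Lambda$. In this section we write $r=|x|$ and $\rho=\rho_x$.

\begin{lemma}\label{lem:edge}
There is $c_0>0$ such that, for all $x\sim y$ in $\Lambda$,
\begin{equation}\label{eq:W0}
W_0(x)\geq\frac1{4r^2}+\frac{c_0}{r^4}
\end{equation}
and
\begin{equation}\label{eq:a-asymp}
a_{xy}=(|x|/|y|)^{1/2}\bigl(1+O(r^{-3})\bigr).
\end{equation}
Moreover, for all real numbers $F_{xy}=-F_{yx}$ and every finitely supported
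real $h$,
\begin{equation}\label{eq:edge}
\E(h)\geq\sum_xW_F(x)h(x)^2,\qquad
W_F(x)=W_0(x)+\sum_{y\sim x}a_{xy}\Bigl(F_{xy}-\frac12F_{xy}^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=r^2\geq\frac34$ and $A=8n+13$. Adding the terms of opposite neighbors
gives
\[
W_0(x)=\sum_{j=1}^3f(x_j^2),\qquad
f(s)=\frac{4(A-20s)}{A^2-100s}=\frac45-\frac{4A(A-5)}{5(A^2-100s)}.
\]
The function $f$ is concave on $[0,n]$, and $\sum_jx_j^2=n$. Hence
\[
W_0(x)\geq f(n)+2f(0)
=\frac1{4n}+\frac{928n^2+5356n-2197}{4n(8n+13)(64n^2+108n+169)}.
\]
The last fraction is positive for $n\geq\frac34$ and is asymptotic to a
positive multiple of $n^{-2}$. This proves \eqref{eq:W0}.

Next, put $\delta=|y|^2-|x|^2=O(r)$ and $T=|x|^2+|y|^2$. Then
\[
\log a_{xy}=-2\operatorname{artanh}\frac{\delta}{4(T+2)},\qquad
\frac12\log\frac{|x|}{|y|}=-\frac12\operatorname{artanh}\frac\delta T.
\]
Both expressions equal $-\delta/(2T)+O(r^{-3})$, which gives
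\eqref{eq:a-asymp}.

Finally, on a given edge put $Z=a_{xy}^{1/2}h(x)$, $Z'=a_{yx}^{1/2}h(y)$ and
$F=F_{xy}$. We have
\[
(h(x)-h(y))^2=(1-a_{xy})h(x)^2+(1-a_{yx})h(y)^2+(Z-Z')^2.
\]
From $(Z-Z'-\frac12F(Z+Z'))^2\geq0$ we obtain
\[
(Z-Z')^2\geq F(Z^2-Z'^2)-\tfrac12F^2(Z^2+Z'^2).
\]
Summing over the edges proves \eqref{eq:edge}.
\end{proof}

We shall define $F$ as the flux of a vector field with a radial part and an
angular part. The next two lemmas provide these parts.

\begin{lemma}\label{lem:riccati}
Let $\mu<\omega$. There are $\mu_1>\mu$, $\kappa\in(0,1)$, $M>0$ and a bounded
Lipschitz function $Y$ on $[0,\infty)$ such that
\[
Y'(s)-Y(s)^2+\kappa\min(s,M)\geq\mu_1\qquad(s\neq M).
\]
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ and $s_0>0$ with $\mu_2=\kappa^{2/3}(\omega-s_0)>\mu$.
The function $G(s)=\Ai(\kappa^{1/3}s-\omega+s_0)$ is positive on $[0,\infty)$
and satisfies $G''=(\kappa s-\mu_2)G$. Thus $Y_0=-G'/G$ solves
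\[
Y_0'-Y_0^2+\kappa s=\mu_2.
\]
The standard expansions \cite[\S9.7]{DLMF} give
$\Ai'(z)/\Ai(z)=-\sqrt z+O(1/z)$ as $z\to\infty$, so
$\kappa s-Y_0(s)^2\to\mu_2$. Fix $\mu_1\in(\mu,\mu_2)$, choose $M$ with
$\kappa M-Y_0(M)^2\geq\mu_1$, and set $Y(s)=Y_0(\min(s,M))$.
\end{proof}

For $\eta>0$ and a polar angle $\varphi\in(0,\pi)$, define
\[
V=\frac1{\sin^2\varphi+\eta^2},\qquad
m(\eta)=\frac12\int_0^\pi V\sin\varphi\dd\varphi,
\]
and
\[
\psi=\frac1{\sin\varphi}\int_0^\varphi\bigl(m(\eta)-V\bigr)\sin\varphi'\dd\varphi'.
\]

\begin{lemma}\label{lem:angular}
We have $\log(1/\eta)\leq m(\eta)\leq\log(1+2/\eta)$ and
$|\psi|\leq3(1+m(\eta))\sqrt V$.
\end{lemma}

\begin{proof}
With $z=\cos\varphi$,
\[
m(\eta)=\int_0^1\frac{\dd z}{1-z^2+\eta^2}
=\frac{\operatorname{arsinh}(1/\eta)}{\sqrt{1+\eta^2}}.
\]
This gives the upper bound. The lower bound follows from $1-z^2\leq2(1-z)$.

Both $m\sin\varphi$ and $V\sin\varphi$ are nonnegative with integral $2m$, so
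$|\psi|\leq2m/\sin\varphi$. Also $|m-V|\leq\eta^{-2}$, and $|\psi|$ is
symmetric about $\pi/2$, so $|\psi|\leq\eta^{-2}\sin\varphi$. We use the first
bound where $\sin\varphi\geq\eta$ and the second elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:axial}]
Take $\mu_1,\kappa,M,Y$ from Lemma~\ref{lem:riccati}, and choose $K\geq1$ so
large that
\[
\kappa_1=\kappa\Bigl(1+\frac1{2K^2}\Bigr)<1.
\]
All constants below may depend on these choices, but not on $x$ or on
$\eps\in(0,1)$.

\emph{The field.} For $\xi\in\R^3$ with $|\xi|\geq1$, let $\varphi$ be the
polar angle and $e_\varphi$ the corresponding unit vector. Put
\[
s_\xi=\eps\log|\xi|,\qquad\eta=\frac K{|\xi|}+e^{-M/\eps},
\]
and define $\Phi=\Phi^{(1)}+\Phi^{(2)}$ by
\[
\Phi^{(1)}=\eps Y(s_\xi)\frac\xi{|\xi|^3},\qquad
\Phi^{(2)}=\kappa\eps^3\frac{\psi}{|\xi|^2}\,e_\varphi.
\]
The field $\Phi^{(2)}$ is smooth, also across the axis, and $\Phi^{(1)}$ is
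locally Lipschitz. Almost everywhere,
\[
\dv\Phi=|\xi|^{-3}\bigl(\eps^2Y'(s_\xi)+\kappa\eps^3m(\eta)-\kappa\eps^3V\bigr).
\]
Since $e^{-M/\eps}\leq\eta\leq(K+1)\max(|\xi|^{-1},e^{-M/\eps})$,
Lemma~\ref{lem:angular} gives
\[
\min(s_\xi,M)-C\eps\leq\eps\,m(\eta)\leq C.
\]

Let $Q_x$ be the closed unit cube centered at $x\in\Lambda$. For
$\xi\in Q_x$ we have $\rho\leq\rho_\xi+2^{-1/2}$. As $\eta|\xi|\geq K$,
Cauchy--Schwarz yields
\[
\frac{\kappa V}{|\xi|^2}\leq\frac\kappa{\rho_\xi^2+K^2}\leq\frac{\kappa_1}{\rho^2}.
\]
Combining these bounds with Lemmas~\ref{lem:riccati} and~\ref{lem:angular}, we
find for $\xi\in Q_x$ with $|\xi|\geq1$ that
\begin{equation}\label{eq:div}
\dv\Phi\geq\frac{\eps^2\bigl(\mu_1+Y(s_\xi)^2-C\eps\bigr)}{|\xi|^3}
-\frac{\kappa_1\eps^3}{|\xi|\rho^2},
\qquad
|\Phi^{(2)}|\leq\frac{C\eps^2}{|\xi|\rho}.
\end{equation}

The corners of the cubes are integer points. So a face $Q_x\cap Q_y$ either
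contains the origin or lies in $\{|\xi|\geq1\}$. In the first case put
$F^{(j)}_{xy}=0$. In the second case put
\[
F^{(j)}_{xy}=(|x||y|)^{1/2}\int_{Q_x\cap Q_y}\Phi^{(j)}\cdot(y-x)\dd S,
\qquad j=1,2.
\]
Then $F=F^{(1)}+F^{(2)}$ is antisymmetric, and on every edge
\begin{equation}\label{eq:F-size}
|F^{(1)}_{xy}|\leq\frac{C\eps}r,\qquad|F^{(2)}_{xy}|\leq\frac{C\eps^2}\rho.
\end{equation}

\emph{The linear term.} Suppose that $0\notin Q_x$, so that
$Q_x\subset\{|\xi|\geq1\}$. By \eqref{eq:a-asymp}, \eqref{eq:F-size} and the
divergence theorem,
\[
\sum_{y\sim x}a_{xy}F_{xy}
=r\int_{Q_x}\dv\Phi\dd\xi+O\Bigl(\frac\eps{r^4}+\frac{\eps^2}{r^3}\Bigr).
\]
On $Q_x$ we have $|\xi|^{-1}=r^{-1}(1+O(1/r))$ and $Y(s_\xi)=Y(s_x)+O(1/r)$.
Hence \eqref{eq:div} gives
\begin{equation}\label{eq:linear}
\sum_{y\sim x}a_{xy}F_{xy}\geq
\frac{\eps^2}{r^2}\Bigl(\mu_1+Y(s_x)^2-C\eps-\frac Cr\Bigr)
-\frac{\eps^3}{\rho^2}\Bigl(\kappa_1+\frac Cr\Bigr)-\frac{C\eps}{r^4}.
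\end{equation}

\emph{The quadratic term.} For the same $x$,
\[
F^{(1)}_{xy}=\eps Y(s_x)\frac{x\cdot(y-x)}{r^2}+O\Bigl(\frac\eps{r^2}\Bigr),
\qquad\sum_{y\sim x}\bigl(x\cdot(y-x)\bigr)^2=2r^2.
\]
By \eqref{eq:F-size},
\[
|F^{(1)}_{xy}F^{(2)}_{xy}|+(F^{(2)}_{xy})^2
\leq C\sqrt\eps\Bigl(\frac{\eps^2}{r^2}+\frac{\eps^3}{\rho^2}\Bigr).
\]
Since $a_{xy}=1+O(1/r)$, we conclude that
\begin{equation}\label{eq:quadratic}
\frac12\sum_{y\sim x}a_{xy}F_{xy}^2\leq
\frac{\eps^2}{r^2}\Bigl(Y(s_x)^2+\frac Cr+C\sqrt\eps\Bigr)
+C\sqrt\eps\,\frac{\eps^3}{\rho^2}.
\end{equation}

\emph{Conclusion.} The terms $Y(s_x)^2$ in \eqref{eq:linear} and
\eqref{eq:quadratic} cancel. With \eqref{eq:W0}, this leaves
\begin{align*}
W_F(x)+\frac{\eps^3}{\rho^2}-\frac1{4r^2}\geq{}&
\frac{c_0-C\eps}{r^4}
+\frac{\eps^2}{r^2}\Bigl(\mu_1-\frac Cr-C\sqrt\eps\Bigr)\\
&+\frac{\eps^3}{\rho^2}\Bigl(1-\kappa_1-\frac Cr-C\sqrt\eps\Bigr).
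\end{align*}
Fix $R\geq2$ with $C/R<\min(\mu_1-\mu,1-\kappa_1)$. For small $\eps$, the
right-hand side is at least $\mu\eps^2/r^2$ at every site with $r\geq R$.

At the finitely many sites with $r<R$, we use only \eqref{eq:W0} and
\eqref{eq:F-size}. They give
\[
W_F(x)-\frac1{4r^2}\geq\frac{c_0}{R^4}-C\eps,
\]
which also exceeds $\mu\eps^2/r^2$ for small $\eps$. The proposition now
follows from \eqref{eq:edge}.
\end{proof}

\section{Proof of Proposition~\ref{prop:trial}}\label{sec:trial}

We treat $d=2$ and $d=3$ together. Regard
\[
u(\xi)=u_\eps(\xi)=|\xi|^{-(d-2)/2}g(\eps\log|\xi|)
\]
as a smooth function on $\R^d$. It vanishes for $|\xi|\leq R_\eps=e^{c/\eps}$,
where $c=\min\operatorname{supp}g>0$. Uniformly in $\eps\in(0,1)$, its
derivatives of order $j\leq2$ are $O(|\xi|^{-(d-2)/2-j})$.

The terms of $\M(u)$ and $\E(u)$ attached to a site $x$ therefore differ by
$O(|x|^{-d-1})$ from the integrals of $u^2/|\xi|^2$ and $|\nabla u|^2$ over
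the unit cube centered at $x$. Summing these errors and substituting
$s=\eps\log|\xi|$, we obtain
\begin{equation}\label{eq:trial-scalar}
\begin{aligned}
\M(u)&=\frac{|S^{d-1}|}\eps\int_0^\infty g^2\dd s+O(R_\eps^{-1}),\\
\E(u)&=\frac{|S^{d-1}|}\eps\int_0^\infty
\Bigl(\frac{(d-2)^2}4g^2+\eps^2g'^2\Bigr)\dd s+O(R_\eps^{-1}).
\end{aligned}
\end{equation}

Since $u$ is real,
\[
|u(x)-e^{i\beta\vartheta_{xy}}u(y)|^2
\leq(u(x)-u(y))^2+\tfrac12\beta^2\vartheta_{xy}^2\bigl(u(x)^2+u(y)^2\bigr).
\]
Put $\rho_x=|x|$ if $d=2$. The gradient of the argument has length $1/\rho_x$,
so Taylor's formula gives
$\frac12\sum_{y\sim x}\vartheta_{xy}^2\leq\rho_x^{-2}+C\rho_x^{-3}$. Thus
\begin{equation}\label{eq:trial-magnetic}
\E_\beta(u)\leq\E(u)+\beta^2\sum_xu(x)^2\bigl(\rho_x^{-2}+C\rho_x^{-3}\bigr).
\end{equation}

If $d=2$, the last sum is at most $(1+C/R_\eps)\M(u)$. With
\eqref{eq:trial-scalar}, this proves (i).

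If $d=3$, then $\rho_x\geq2^{-1/2}$, and for $\xi\in Q_x$ we have
\[
\rho_x^{-2}+C\rho_x^{-3}\leq J(\xi)
:=(1+\rho_\xi^2)^{-1}+C'(1+\rho_\xi^2)^{-3/2}
\]
and $u(x)^2\leq u(\xi)^2+C|\xi|^{-2}$. The mean of $J$ over the sphere of
radius $r\geq1$ is at most
\[
\frac{m(1/r)}{r^2}+C'\int_0^1\frac{\dd z}{(1+r^2(1-z))^{3/2}}
\leq\frac{\log r+C}{r^2},
\]
by Lemma~\ref{lem:angular}. Hence the last sum in \eqref{eq:trial-magnetic} is
at most
\[
4\pi\int_0^\infty g(\eps t)^2(t+C)\dd t+O(1)
=\frac{4\pi}{\eps^2}\int_0^\infty sg^2\dd s+O(\eps^{-1}).
\]
Taking $\beta^2=\alpha^2=\eps^3$ and using \eqref{eq:trial-scalar} proves
(ii). \qed

\section{Proofs of the theorems and corollaries}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v$ from Proposition~\ref{prop:comparison} and apply
Proposition~\ref{prop:odd} to it. The weight is even and $|v|=u^\sharp$, so
\[
\E(v)\geq\sum_{x\neq0}\frac{u^\sharp(x)^2}{|x|^2-\frac1{80}}
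=\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2-\frac1{80}}.
\]
This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $\alpha=\dist(\beta,\Z)$. By Lemma~\ref{lem:winding}, the connection
$e^{i\beta\vartheta_{xy}}$ has gap $\alpha$. Theorem~\ref{thm:main} gives
$\E_\beta(u)>\alpha^2\M(u)$ for $u\neq0$, because $\E(u^\sharp)>0$.

For the upper bound, choose $k\in\Z$ with $|\beta-k|=\alpha$. The functions
$(x/|x|)^{-k}u_\eps(x)$ have energy $\E_{\beta-k}(u_\eps)$ with respect to
$\E_\beta$. So Proposition~\ref{prop:trial}(i) gives
$\lambda_2(\beta)\leq\alpha^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anyons}]
For $k\in[-\pi,\pi]^2$ and $z\in\Z^2$, put
\[
f_k(z)=\sum_{x-y=z}e^{-ik\cdot(x+y)/2}\Psi(x,y).
\]
Each $f_k$ is even and belongs to $\D_0(\Z^2)$. Let $\|f\|$ be the $\ell^2$
norm, and set
\[
T_j(f)=\operatorname{Re}\sum_z\overline{f(z)}\,
e^{i\nu\vartheta_{z,z+e_j}}f(z+e_j).
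\]
Then $|T_j(f)|\leq\|f\|^2$ and $\E_\nu(f)=4\|f\|^2-2T_1(f)-2T_2(f)$. The moves
$x\mapsto x+e_j$ and $y\mapsto y-e_j$ both send $z$ to $z+e_j$, with factors
$e^{ik_j/2}$ and $e^{-ik_j/2}$. Parseval's identity therefore gives
\[
\E_\nu^{\mathrm{an}}(\Psi)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}
\Bigl(8\|f_k\|^2-4\sum_{j=1}^2c_jT_j(f_k)\Bigr)\dd k,
\qquad c_j=\cos\frac{k_j}2.
\]
For a fixed function $f_k$, the integrand is affine in
$(c_1,c_2)\in[0,1]^2$. At the corner $(1,1)$ it equals $2\E_\nu(f_k)$, which
is at least $2\nu^2\M(f_k)$ by Theorem~\ref{thm:main}(ii). At the other three
corners it is at least $4\|f_k\|^2\geq2\nu^2\M(f_k)$. Integrating over $k$
proves the inequality.

For optimality, take $\Psi(x,y)=u_\eps(x-y)\chi((x+y)/L)$, where
$0\neq\chi\in C_c^\infty(\R^2)$. As $L\to\infty$, the Rayleigh quotient tends
to $2\E_\nu(u_\eps)/\M(u_\eps)$. Now apply Proposition~\ref{prop:trial}(i).
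\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\eps=\alpha^{2/3}$, and let $u$ be finitely supported on $\Lambda$. Put
\[
h(x)=\Bigl(\frac{|u(x',x_3)|^2+|u(-x',x_3)|^2}2\Bigr)^{1/2}.
\]
We apply Theorem~\ref{thm:main} in each horizontal layer. By the triangle
inequality in $\C^2$, the vertical edges contribute at least as much to
$\E_\alpha(u)$ as to $\E(h)$. Hence
\[
\E_\alpha(u)\geq(1-\alpha^2)\E(h)+\alpha^2\sum_x\frac{h(x)^2}{\rho_x^2}
\geq(1-\eps^3)\Bigl(\E(h)+\eps^3\sum_x\frac{h(x)^2}{\rho_x^2}\Bigr).
\]
Since $\M(h)=\M(u)$, Proposition~\ref{prop:axial} shows that, for each
$\mu<\omega$ and all small $\alpha$,
\[
\lambda_3(\alpha)\geq(1-\eps^3)\Bigl(\frac14+\mu\eps^2\Bigr).
\]
Thus $\liminf_{\alpha\downarrow0}\eps^{-2}(\lambda_3(\alpha)-\frac14)\geq\omega$.

The operator $-\mathrm d^2/\mathrm ds^2+s$ on $(0,\infty)$, with a Dirichlet
condition at $0$, has ground state $\Ai(s-\omega)$ and lowest eigenvalue
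$\omega$. So the infimum over $g$ of the quotient of integrals in
Proposition~\ref{prop:trial}(ii) is $\omega$, and the upper limit is at most
$\omega$.

The last assertion follows from $(\frac12+\alpha)^2\geq\frac14+\alpha$ and
$\alpha^{4/3}=o(\alpha)$.
\end{proof}

\begin{remark}[Further problems]
We have not determined $\lambda_3(\alpha)$ for any fixed
$\alpha\in(0,\frac12]$. In particular, we do not know whether it reaches
$(\frac12+\alpha)^2$ when $\alpha$ is close to $\frac12$. In the plane, the
proof of Proposition~\ref{prop:comparison} uses only central symmetry and
planarity. An analogue of Proposition~\ref{prop:odd} would therefore extend
Corollary~\ref{cor:sharp} to the triangular and hexagonal lattices.
\end{remark}

\appendix
\section{Motivation for the fields}\label{app}

This appendix is not used in the proofs.

The continuum ground state for odd functions in the plane is $x_1/|x|$. In the
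variables of Section~\ref{sec:odd} it corresponds to $P\sigma^{-1/2}$, that
is, to $k_1=k_2=1/\sigma$. On the half-integer lattice this choice gives
\[
\sigma^2W-\sigma=p^2+q^2-4pq,
\]
which is negative on the diagonal. For $k_1=(1+bp)/\sigma$ and
$k_2=(1-cp)/\sigma$, the quadratic part of $\sigma^2W-\sigma$ becomes
\[
(1+b-c)p^2+(5b+3c-4)pq+q^2.
\]
The values of $\sigma^2W-\sigma$ at $(p,q)=(1,0)$ and $(1,1)$ are $1-b-c$ and
$2(3c-b-1)$. The pair $(b,c)=(\frac16,\frac23)$ in \eqref{eq:k} makes the
quadratic form positive definite and both values positive. The resulting field
is not a gradient, and we have not tried to optimize the constant $\frac1{80}$.

The exponent in Theorem~\ref{thm:three} has the following heuristic
explanation. A weak flux acts like the potential $\alpha^2/\rho^2$, and the
lattice cuts this potential off at $\rho\approx1$. Its mean over the sphere of
radius $r=e^t$ is then about $\alpha^2t/r^2$. For $u=r^{-1/2}g(t)$, the Hardy
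quotient becomes that of
\[
\frac14-\frac{\mathrm d^2}{\mathrm dt^2}+\alpha^2t,\qquad t>0.
\]
The natural length of this operator is $\alpha^{-2/3}$. On that scale, the
positive remainder in \eqref{eq:W0} acts as a Dirichlet condition at $t=0$. In
the proof of Proposition~\ref{prop:axial}, the field $\Phi^{(2)}$ carries out
the spherical averaging, and $\Phi^{(1)}$ encodes the Airy ground state.

\end{document}
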